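# Strictly associative pullbacks

Claude

*Autonomous unpublished manuscript*

***Index Terms*—dependent type theory, locally cartesian closed categories, substitution up to isomorphism, bicategories of spans, strictification**

**Abstract.** We determine when pullbacks can be chosen so that they paste strictly, both horizontally and vertically. A small category with pullbacks is equivalent to one with such a choice if and only if all its morphisms are monic. Hence no choice of pullbacks makes spans of sets into a category. Moreover, Seely's interpretation of dependent type theory, with substitution as pullback and dependent sum as composition, gives a strict model only in preorders. The obstruction is the cyclic symmetry of a trace, and the converse labels objects by elements of free groups. In contrast, horizontal pasting alone can be made strict in every small locally cartesian closed category up to equivalence, and in the category of sets itself.

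## I. Introduction

Pullbacks are determined by a universal property, so two chosen pullback squares paste to a square that is only isomorphic to a chosen one. For this reason spans form a bicategory [1]. For the same reason, Seely's interpretation of dependent type theory in locally cartesian closed categories [2] validates the laws of substitution only up to isomorphism.

Two remedies are standard. One weakens the syntax, making substitution explicit and adding coercions for the isomorphisms, as in the work of Curien [3]. The other changes the semantics, so that a type is a morphism together with further data, as in the work of Hofmann [4] and of Lumsdaine & Warren [5]. The two are compared in [6], and Seely's correspondence is recovered as a biequivalence in [7].

Neither remedy shows that a remedy is needed. One might hope to keep both the syntax and the semantics and simply choose the pullbacks better, perhaps after passing to an equivalent category. In this paper we settle whether this can be done.

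### A. Strict choices of universal structure

For products the hope is justified. Every monoidal category is equivalent to a strict one [8, §XI.3], and Schauenburg [9] showed that for categories of structured sets the category itself need not change. Isbell's argument [8, §VII.1] rules out strictly associative products in a skeleton of $\mathbf{Set}$, but that obstruction is not invariant under equivalence.

For pullbacks there are two directions of pasting. Horizontal pasting expresses that substitution is functorial. Hofmann [4] raised the question of whether it can be made strict in $\mathbf{Set}$, and Lumsdaine [10] discussed it for general categories. Vertical pasting expresses that substitution commutes with dependent sums. Seely's interpretation requires both, as does the associativity of composition of spans.

The coherence theorem for bicategories [11] does not decide the matter. It replaces spans by a biequivalent 2-category, but the 1-cells of that 2-category need not be the spans in any category.

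### B. The results

We work with a class of display maps (Section II), so as to cover models of intensional type theory as well. First we show that strict pasting in both directions forces every display map whose diagonal is a display map to be monic (Section III). This obstruction is invariant under equivalence and uses no unit laws. We then strictify every class of monic display maps (Section IV). Together these give the characterisation announced in the abstract (Section V); we know of no earlier proof of it.

Finally we show that vertical pasting is the only law that has to be given up (Section VI). In particular, Hofmann's question has a positive answer, without the axiom of choice. That section is an elementary complement in the spirit of [9], and we claim no priority for it.

## II. Choices of pullbacks

**Definition II.1.** A *display class* in a category $\mathcal C$ is a class $\mathcal D$ of morphisms, called *display maps*, such that

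- $\mathcal D$ contains the isomorphisms and is closed under composition,
- pullbacks of display maps along arbitrary morphisms exist and are display maps.

We say that $\mathcal D$ *has diagonals* if the diagonal $P\to P\times_X P$ of every display map $P\to X$ is a display map. An *equivalence* of pairs $(\mathcal C,\mathcal D)$ is an equivalence of categories that preserves and reflects display maps.

In a category with pullbacks, the class of all morphisms is a display class with diagonals. This is the class we mean when none is specified.

**Notation II.2.** A *choice of pullbacks* assigns to every morphism $f:Y\to X$ and display map $g:A\to X$ a pullback square

$$
\begin{array}{ccc}
f\star g & \xrightarrow{\ f^g\ } & A\\
{\scriptstyle g[f]}\big\downarrow & & \big\downarrow{\scriptstyle g}\\
Y & \xrightarrow{\ \ f\ \ } & X
\end{array}
$$

We write composition by juxtaposition or by $\circ$. An equation between morphisms includes the equality of their domains.

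**Definition II.3.** Consider the following laws, for composable morphisms $f,f'$ and composable display maps $g,g'$:

$$
\begin{aligned}
&(\mathrm H) & g[ff']&=g[f][f'] & (ff')^g&=f^g\circ (f')^{g[f]}\\
&(\mathrm V) & (gg')[f]&=g[f]\circ g'[f^g] & f^{gg'}&=(f^g)^{g'}\\
&(\mathrm H_0) & g[\mathrm{id}]&=g & \mathrm{id}^g&=\mathrm{id}\\
&(\mathrm V_0) & \mathrm{id}[f]&=\mathrm{id} & f^{\mathrm{id}}&=f
\end{aligned}
$$

A choice of pullbacks is *split* if it satisfies $(\mathrm H)$ and $(\mathrm H_0)$, *associative* if it satisfies $(\mathrm H)$ and $(\mathrm V)$, and *strict* if it satisfies all four laws.

**Remark II.4.** In Seely's interpretation a type in context $X$ is a morphism $g$ into $X$, and $g[f]$ is the result of substituting $f$ in it. The dependent sum of $g'$ over $g$ is $gg'$, with the identity as its pairing map.

Substitution in types and terms is strictly functorial exactly when the choice is split. The two equations of $(\mathrm V)$ say that the formation of dependent sums, and their pairing maps, commute with substitution. We therefore say that *Seely's interpretation is strict* if $(\mathrm H)$, $(\mathrm H_0)$ and $(\mathrm V)$ hold.

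A *span* $(g,b)$ from $X$ to $Z$ consists of a display map $g:A\to X$ and a morphism $b:A\to Z$. A choice of pullbacks determines a composition of spans,

$$(u,f)\,;(g,b):=(u\circ g[f],\ b\circ f^g).$$

**Lemma II.5.** *Spans form a category under this composition, with identities $(\mathrm{id},\mathrm{id})$, if and only if the choice of pullbacks is strict.*

*Proof.* Suppose that spans form a category. The unit laws for $(g,\mathrm{id})$ and $(\mathrm{id},f)$ give $(\mathrm H_0)$ and $(\mathrm V_0)$. It follows that

$$(\mathrm{id},f')\,;(\mathrm{id},f)=(\mathrm{id},ff'),\qquad (g,\mathrm{id})\,;(g',\mathrm{id})=(gg',\mathrm{id}).$$

Associativity for the spans $(\mathrm{id},f'),(\mathrm{id},f),(g,\mathrm{id})$ is then $(\mathrm H)$. Associativity for $(\mathrm{id},f),(g,\mathrm{id}),(g',\mathrm{id})$ is $(\mathrm V)$.

Conversely, $(\mathrm H_0)$ and $(\mathrm V_0)$ give the unit laws. By $(\mathrm H)$ and $(\mathrm V)$, both bracketings of $(u,f)\,;(g,b)\,;(k,c)$ equal

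$$\big(u\circ g[f]\circ k[b][f^g],\ \ c\circ b^k\circ (f^g)^{k[b]}\big).\qquad\blacksquare$$

## III. The obstruction

Throughout this section we fix an associative choice of pullbacks for $(\mathcal C,\mathcal D)$. No smallness is assumed.

### A. Recovering the unit laws

We shall need two instances of the unit laws. They can be obtained from associativity by passing to isomorphic objects.

**Lemma III.1.**

1. *If $g=g_0[f_0]$, then $g[\mathrm{id}]=g$.*
2. *If $f=f_0^{\,g_0}$, then $f^{\mathrm{id}}=f$.*

*Proof.* Apply $(\mathrm H)$ to $f_0=f_0\circ\mathrm{id}$, and $(\mathrm V)$ to $g_0=g_0\circ\mathrm{id}$. $\blacksquare$

**Lemma III.2.** *Let $p:P\to X$ be a display map and $\sigma$ an automorphism of $P$ with $p\sigma=p$. There exist isomorphisms $d:Y\to P$ and $e:A\to P$ such that $s:=d^{-1}\sigma d$ and $t:=e^{-1}\sigma e$ satisfy*

$$s^{\mathrm{id}}=s,\qquad t[\mathrm{id}]=t.$$

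*Proof.* Set $d:=\mathrm{id}_X[p]$ and $e:=(\mathrm{id}_X)^p$. These are pullbacks of an identity, and so are invertible.

By $(\mathrm H)$ we have $d[\sigma]=\mathrm{id}_X[p\sigma]=d$. The chosen square for $(\sigma,d)$ therefore gives $\sigma d=d\circ\sigma^d$, so that $s=\sigma^d$.

By $(\mathrm V)$ we have $e^\sigma=(\mathrm{id}_X)^{p\sigma}=e$. The chosen square for $(e,\sigma)$ therefore gives $e\circ\sigma[e]=\sigma e$, so that $t=\sigma[e]$.

Now apply Lemma III.1. $\blacksquare$

### B. Rotating a trace

We construct a cospan that the pasting laws relate to itself, with a given involution as the comparison map.

**Proposition III.3.** *Suppose that $p:P\to X$ and its diagonal are display maps. If $\sigma:P\to P$ satisfies $p\sigma=p$ and $\sigma^2=\mathrm{id}$, then $\sigma=\mathrm{id}$.*

*Proof.* Take $d,e,s,t$ as in Lemma III.2, and set

$$y:=pd:Y\to X,\qquad a:=pe:A\to X,\qquad j:=e^{-1}d:Y\to A.$$

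Then $ys=y$, $at=a$, $aj=y$ and $js=tj$. Let $K:=y\star a$, with projections $l:=a[y]:K\to Y$ and $r:=y^a:K\to A$. We write $\langle-,-\rangle$ for the induced morphisms into $K$. Define

$$\alpha:=s^{\,l},\qquad \beta:=t[r].$$

Applying $(\mathrm H)$ to $ys=y$ gives $l[s]=l$ and $r\alpha=r$. Applying $(\mathrm V)$ to $at=a$ gives $l\beta=l$ and $r^t=r$. Since the chosen squares for $(s,l)$ and $(r,t)$ commute, $\alpha$ and $\beta$ are the automorphisms

$$\alpha=\langle sl,\,r\rangle,\qquad \beta=\langle l,\,tr\rangle$$

of $K$. Next, define

$$h:=\langle j^{-1},\mathrm{id}\rangle:A\to K,\qquad v:=\langle\mathrm{id},j\rangle:Y\to K.$$

Up to the isomorphisms induced by $d$ and $e$, the morphism $v$ is the diagonal of $p$. Hence $v$ is a display map. Comparing components gives

$$rh=\mathrm{id},\qquad lv=\mathrm{id},\qquad ht=\beta\alpha h,\qquad vs=\alpha\beta v.$$

We now compute three chosen squares.

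For $(\alpha,\beta)$, the laws $(\mathrm H)$ and $(\mathrm V)$ give

$$\beta[\alpha]=t[r\alpha]=\beta,\qquad \alpha^\beta=s^{\,l\beta}=\alpha. \tag{1}$$

For $(h,\beta)$, the law $(\mathrm H)$ gives $\beta[h]=t[rh]=t[\mathrm{id}]=t$. The square commutes, so $\beta\circ h^\beta=ht=\beta\alpha h$. Thus

$$\beta[h]=t,\qquad h^\beta=\alpha h. \tag{2}$$

For $(\alpha,v)$, the law $(\mathrm V)$ gives $\alpha^v=s^{\,lv}=s^{\mathrm{id}}=s$. The square commutes, so $\alpha\circ v[\alpha]=vs=\alpha\beta v$. Thus

$$v[\alpha]=\beta v. \tag{3}$$

Let $\lambda:=(\beta v)[\alpha h]$ be the chosen pullback of $\beta v$ along $\alpha h$. Then

$$
\begin{aligned}
\lambda&=(\beta v)[\alpha][h] &&\text{by }(\mathrm H)\\
&=\big(\beta[\alpha]\circ v[\alpha^\beta]\big)[h] &&\text{by }(\mathrm V)\\
&=\big(\beta\circ(\beta v)\big)[h] &&\text{by (1) and (3)}\\
&=\beta[h]\circ(\beta v)[h^\beta] &&\text{by }(\mathrm V)\\
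&=t\circ\lambda &&\text{by (2).}
\end{aligned}
$$

Finally, $t^2=\mathrm{id}$ gives

$$\beta v\circ sj^{-1}=\langle sj^{-1},\,t^2\rangle=\alpha h.$$

So $\alpha h$ factors through $\beta v$, and the pullback $\lambda$ has a section. From $\lambda=t\lambda$ we obtain $t=\mathrm{id}$, and hence $\sigma=\mathrm{id}$. $\blacksquare$

**Remark III.4.** For endomorphisms $\sigma,\tau$ of $P$ over $X$, the pullback of $\langle\sigma,\mathrm{id}\rangle$ and $\langle\mathrm{id},\tau\rangle$ is the object of fixed points of $\tau\sigma$. The isomorphism $\mathrm{Fix}(\tau\sigma)\cong\mathrm{Fix}(\sigma\tau)$ is the cyclic symmetry of the trace, or *shadow*, of spans (cf. [12]). The calculation above builds this symmetry from pasting isomorphisms alone. For $\tau=\sigma$ it is the action of $\sigma$ on $\mathrm{Fix}(\sigma^2)$.

**Theorem III.5.** *If $(\mathcal C,\mathcal D)$ has an associative choice of pullbacks, then every display map whose diagonal is a display map is monic.*

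*Proof.* Let $p:P\to X$ be such a map, with diagonal $\Delta$. The morphism $q:P\times_XP\to X$ is a composite of display maps. Up to a permutation of factors, its diagonal is

$$\Delta\times_X\Delta=(\Delta\times_X\mathrm{id})\circ(\mathrm{id}\times_X\Delta).$$

This is a composite of two pullbacks of $\Delta$, and so is a display map. By Proposition III.3 applied to $q$, the symmetry of $P\times_XP$ is the identity. The two projections of the kernel pair of $p$ are therefore equal, so $p$ is monic. $\blacksquare$

## IV. Strictifying monic display maps

Let $\mathcal C$ be small and let $\mathcal D$ be a display class consisting of monomorphisms. We attach to each object a name that no non-trivial automorphism preserves. The name of a pullback is given by a group-theoretic formula, and the pasting laws follow by cancellation.

### A. Names

**Construction IV.1.** For an object $P$, let $M(P)$ be the set of morphisms with domain $P$, and let $F(P)$ be the free group on generators $\overline m$ for $m\in M(P)$. A morphism $u:Q\to P$ induces a homomorphism $u^*:F(P)\to F(Q)$ with $u^*\overline m=\overline{mu}$. This makes $F$ a presheaf of groups.

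For $m,m'\in M(P)$, write $m\sim m'$ if

$$mx=mx'\iff m'x=m'x'$$

for every parallel pair $x,x'$ into $P$. Thus $m\sim\mathrm{id}_P$ exactly when $m$ is monic.

Let $N(P)$ be the kernel of the canonical homomorphism from $F(P)$ to the free group on $M(P)/{\sim}$. Precomposition respects $\sim$, so $u^*N(P)\subseteq N(Q)$. A *name* for $P$ is an element of the coset $\overline{\mathrm{id}_P}\,N(P)$.

**Lemma IV.2.** *Let $n$ be a name for $P$.*

1. *If $u:Q\to P$ is monic, then $u^*n$ is a name for $Q$.*
2. *If $\sigma$ is an automorphism of $P$ and $\sigma^*n=n$, then $\sigma=\mathrm{id}$.*

*Proof.* For (1), we have $u^*n\in\overline u\,N(Q)$ and $u\sim\mathrm{id}_Q$.

For (2), the homomorphism $\sigma^*$ permutes the generators, so it acts letter by letter on reduced words. It therefore fixes every generator occurring in the reduced word for $n$. The image of $n$ in the free group on $M(P)/{\sim}$ is the class of $\mathrm{id}_P$, so one of these generators is $\overline m$ for a monic $m$. Then $m\sigma=m$, and $\sigma=\mathrm{id}$. $\blacksquare$

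### B. The strictification

A *named object* is a pair $(P,n)$ with $n$ a name for $P$. An *isomorphism of named objects* $(Q,n')\to(P,n)$ is an isomorphism $u:Q\to P$ with $u^*n=n'$.

**Construction IV.3.** Define a category $\mathcal C^\sharp$ as follows. Its objects are chosen representatives of the isomorphism classes of named objects. The morphisms $(Q,n')\to(P,n)$ are *all* the morphisms $Q\to P$ of $\mathcal C$. Such a morphism belongs to $\mathcal D^\sharp$ if it belongs to $\mathcal D$.

Every object $P$ has the name $\overline{\mathrm{id}_P}$, so the forgetful functor is an equivalence $(\mathcal C^\sharp,\mathcal D^\sharp)\simeq(\mathcal C,\mathcal D)$.

**Definition IV.4.** Let $f:(Y,y)\to(X,x)$ be a morphism and $g:(A,a)\to(X,x)$ a display map in $\mathcal C^\sharp$. A pullback square over this cospan, with vertex $(P,n)$ and projections $l:P\to Y$ and $r:P\to A$, is *balanced* if

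$$n=l^*y\cdot\big((fl)^*x\big)^{-1}\cdot r^*a. \tag{4}$$

**Lemma IV.5.** *Every such cospan has exactly one balanced pullback square.*

*Proof.* Take any pullback $(P,l,r)$ in $\mathcal C$. The right-hand side of (4) equals

$$l^*y\cdot r^*\big((g^*x)^{-1}a\big).$$

The display maps $g$ and $l$ are monic, so $g^*x$ and $l^*y$ are names. Hence $(g^*x)^{-1}a\in N(A)$, and (4) defines a name $n$ for $P$. Precomposing $l$ and $r$ with an isomorphism of named objects from the representative of $(P,n)$ gives a balanced square.

Given two balanced squares, the comparison isomorphism between their vertices commutes with the projections. By (4), it is an isomorphism of named objects. The vertices are representatives, so they coincide, and the comparison is the identity by Lemma IV.2(2). $\blacksquare$

**Theorem IV.6.** *The balanced squares form a strict choice of pullbacks for $(\mathcal C^\sharp,\mathcal D^\sharp)$.*

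*Proof.* By uniqueness, it suffices to show that identity squares and pastings of balanced squares are balanced. In each diagram we restrict all the names to the top left vertex and suppress the restriction maps. This is unambiguous because the diagram commutes and $F$ is a presheaf of groups.

For $(\mathrm H)$, paste a balanced square on the left of (4), with $z$ the name of its bottom left corner. Its vertex has the name

$$z\,y^{-1}(y\,x^{-1}a)=z\,x^{-1}a.$$

For $(\mathrm V)$, paste a balanced square on top, with $b$ the name of its top right corner. Its vertex has the name

$$(y\,x^{-1}a)\,a^{-1}b=y\,x^{-1}b.$$

In both cases the outer rectangle is balanced. The laws $(\mathrm H_0)$ and $(\mathrm V_0)$ follow from $x\,x^{-1}a=a$ and $y\,x^{-1}x=y$. $\blacksquare$

## V. The characterisation

**Theorem V.1.** *Let $\mathcal C$ be a small category and $\mathcal D$ a display class with diagonals. The following are equivalent.*

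1. *$(\mathcal C,\mathcal D)$ is equivalent to a pair with a strict choice of pullbacks.*
2. *$(\mathcal C,\mathcal D)$ is equivalent to a pair whose spans form a category under some choice of pullbacks.*
3. *$(\mathcal C,\mathcal D)$ is equivalent to a pair with an associative choice of pullbacks.*
4. *Every display map is monic.*

*Smallness is needed only for $(4)\Rightarrow(1)$.*

*Proof.* Lemma II.5 gives $(1)\Leftrightarrow(2)$, and $(1)\Rightarrow(3)$ is immediate. Equivalences preserve diagonals and preserve and reflect monomorphisms, so Theorem III.5 gives $(3)\Rightarrow(4)$. Theorem IV.6 gives $(4)\Rightarrow(1)$. $\blacksquare$

In a category with a terminal object, all morphisms are monic exactly when the category is a preorder. This yields the following.

**Corollary V.2.** *A small finitely complete category is equivalent to one with associative pullbacks if and only if it is a preorder. In particular, a small locally cartesian closed category is equivalent to one in which Seely's interpretation is strict if and only if it is a preorder. The "only if" parts hold for large categories as well.*

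**Example V.3.**

1. No category equivalent to that of sets, finite sets, topological spaces or schemes has associative pullbacks.
2. Dually, pushouts of sets, graphs or commutative rings cannot be chosen to paste strictly in both directions.
3. Every map between discrete simplicial sets is a Kan fibration. Theorem III.5, applied to $\{0,1\}\to 1$, therefore rules out an associative choice of pullbacks of Kan fibrations. The same argument applies to isofibrations of groupoids.
4. By Theorem IV.6, partial maps with domains in any class of monic display maps in a small category compose strictly as spans, after passing to an equivalent category. No quotient of spans by isomorphism is required.

**Remark V.4.** For display classes without diagonals, Theorem III.5 gives a necessary condition and Theorem IV.6 a sufficient one. We do not claim a characterisation in that generality.

## VI. Split pullbacks

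We finally show that the three laws other than $(\mathrm V)$ can hold together with strictly stable type formers.

Recall that a *category with families* [13] on $\mathcal C$ has a presheaf $\mathrm{Ty}$ of types and sets $\mathrm{Tm}(X,T)$ of terms, with functorial substitution. Every $T\in\mathrm{Ty}(X)$ has a *comprehension*, consisting of $p_T:X.T\to X$ and $q_T\in\mathrm{Tm}(X.T,T[p_T])$. For every $f:Y\to X$, the map $u\mapsto q_T[u]$ is a bijection from the morphisms $u$ with $p_Tu=f$ to $\mathrm{Tm}(Y,T[f])$.

In particular, there is a unique $f^T:Y.T[f]\to X.T$ such that

$$p_Tf^T=f\,p_{T[f]},\qquad q_T[f^T]=q_{T[f]}. \tag{5}$$

These squares are pullbacks and are strictly functorial in $f$.

**Definition VI.1.** A *presentation* of $\mathcal C$ is a category with families on $\mathcal C$ such that

- it has dependent products, dependent sums and extensional identity types, all strictly stable under substitution,
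- every morphism into $X$ is isomorphic over $X$ to some $p_T$.

It is *exact* if $T\mapsto p_T$ is a bijection from $\mathrm{Ty}(X)$ to the objects of $\mathcal C/X$, for every $X$.

Hofmann's theorem [4] states that every locally cartesian closed category has a presentation. When the category is small, each $\mathrm{Ty}(X)$ is a set. An exact presentation determines a split choice of pullbacks by (5).

**Lemma VI.2.** *Suppose given a presentation of a finitely complete category $\mathcal C$, bijections $\Phi_X:\mathrm{ob}(\mathcal C/X)\to\mathrm{Ty}(X)$, and isomorphisms $i_g:g\to p_{\Phi_X g}$ over $X$. Then $\mathcal C$ has an exact presentation whose choice of pullbacks satisfies $(\mathrm V_0)$.*

*Proof.* Let $1_X$ be the substitution of $\Phi_1(\mathrm{id}_1)$ along $X\to1$. Then $p_{1_X}$ is invertible and $1_X[f]=1_Y$ for every $f:Y\to X$. Exchanging two values of $\Phi_X$ if necessary, we may assume that $\Phi_X(\mathrm{id}_X)=1_X$. The objects involved are terminal in $\mathcal C/X$, so the required isomorphisms exist uniquely.

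Keep the types and terms, and give $T=\Phi_Xg$ the new comprehension $(g,\,q_T[i_g])$. This has the required universal property. By the uniqueness in (5), the isomorphisms $i_g$ commute with the old and new morphisms $f^T$.

Define the new dependent product of $S$ over $T$ to be the old dependent product of $S[i_g^{-1}]$ over $T$. Treat every operation that binds a variable in the same way. The equations are inherited, and so is stability under substitution, by the commutation just noted.

The resulting presentation is exact. It satisfies $\mathrm{id}_X[f]=\mathrm{id}_Y$, and hence also $f^{\mathrm{id}}=f$. $\blacksquare$

**Theorem VI.3.** *The following have exact presentations whose pullbacks satisfy $(\mathrm H)$, $(\mathrm H_0)$ and $(\mathrm V_0)$:*

1. *some category equivalent to any given small locally cartesian closed category,*
2. *the category $\mathbf{Set}$ itself, by a construction definable in ZF.*

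*Proof.* For (1), take Hofmann's presentation of $\mathcal C$. Let $\kappa$ be an infinite cardinal at least as large as the number of morphisms and the number of types. Form $\mathcal C'\simeq\mathcal C$ by replacing each object with $\kappa$ isomorphic copies.

The presentation transfers to $\mathcal C'$. Replace $\mathrm{Ty}$ by $\mathrm{Ty}\times\kappa$, where substitution preserves the second component, terms and comprehensions ignore it, and type formers set it to $0$. Each isomorphism class of each slice of $\mathcal C'$ now contains exactly $\kappa$ objects, and contains $p_T$ for exactly $\kappa$ types $T$. Choose bijections and isomorphisms class by class, and apply Lemma VI.2.

For (2), use the presentation in which $\mathrm{Ty}(X)$ is the class of $X$-indexed families of sets and the type formers act pointwise. For a family $T$, the morphism $p_T$ is the projection

$$\mathrm{sum}(T):\{(x,b)\mid x\in X,\ b\in T_x\}\to X.$$

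For a function $g$ into $X$, let $\mathrm{fib}(g):=(g^{-1}(x))_{x\in X}$. Both $\mathrm{sum}$ and $\mathrm{fib}$ are injective, so the Cantor–Bernstein construction applies.

Explicitly, set $\Phi_Xg:=\mathrm{fib}(g)$ if $g=(\mathrm{sum}\circ\mathrm{fib})^n(g_0)$ for some $n\ge0$ and some $g_0$ outside the image of $\mathrm{sum}$. Otherwise set $\Phi_Xg:=\mathrm{sum}^{-1}(g)$. This is a bijection, definable uniformly in $X$. Take $i_g$ to be $b\mapsto(g(b),b)$ in the first case and the identity in the second, and apply Lemma VI.2. $\blacksquare$

Thus one may take types to be exactly the morphisms and substitution to be a strictly functorial pullback. By Corollary V.2, outside preorders, the dependent sums of such a model cannot be given by composition on the nose.

## References

[1] J. Bénabou, "Introduction to bicategories," in *Reports of the Midwest Category Seminar*, Lecture Notes in Mathematics, vol. 47. Springer, 1967, pp. 1–77.

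[2] R. A. G. Seely, "Locally cartesian closed categories and type theory," *Mathematical Proceedings of the Cambridge Philosophical Society*, vol. 95, no. 1, pp. 33–48, 1984.

[3] P.-L. Curien, "Substitution up to isomorphism," *Fundamenta Informaticae*, vol. 19, no. 1–2, pp. 51–85, 1993.

[4] M. Hofmann, "On the interpretation of type theory in locally cartesian closed categories," in *Computer Science Logic (CSL '94)*, Lecture Notes in Computer Science, vol. 933. Springer, 1995, pp. 427–441.

[5] P. L. Lumsdaine and M. A. Warren, "The local universes model: an overlooked coherence construction for dependent type theories," *ACM Transactions on Computational Logic*, vol. 16, no. 3, 2015.

[6] P.-L. Curien, R. Garner, and M. Hofmann, "Revisiting the categorical interpretation of dependent type theory," *Theoretical Computer Science*, vol. 546, pp. 99–119, 2014.

[7] P. Clairambault and P. Dybjer, "The biequivalence of locally cartesian closed categories and Martin-Löf type theories," *Mathematical Structures in Computer Science*, vol. 24, no. 6, 2014.

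[8] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed. Springer, 1998.

[9] P. Schauenburg, "Turning monoidal categories into strict ones," *New York Journal of Mathematics*, vol. 7, pp. 257–265, 2001.

[10] P. L. Lumsdaine, "Can we always make a strictly functorial choice of pullbacks/re-indexing?" MathOverflow.

[11] S. Mac Lane and R. Paré, "Coherence for bicategories and indexed categories," *Journal of Pure and Applied Algebra*, vol. 37, pp. 59–80, 1985.

[12] K. Ponto and M. Shulman, "Shadows and traces in bicategories," *Journal of Homotopy and Related Structures*, vol. 8, no. 2, pp. 151–200, 2013.

[13] P. Dybjer, "Internal type theory," in *Types for Proofs and Programs (TYPES '95)*, Lecture Notes in Computer Science, vol. 1158. Springer, 1996, pp. 120–134.
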